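\documentclass[aps,amsmath,amssymb]{revtex4}
\newcommand{\ket}[1]{\left|#1\right\rangle}
\newcommand{\bra}[1]{\left\langle #1\right|}

\begin{document}

\title{Deterministic and nearly complete conversion of vibronic energy into an $N$-photon Fock state at a molecular curve crossing}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A molecule that traverses a curve crossing inside a cavity can turn vibronic energy into light. Simulations of the extended Holstein-quantum-Rabi model have produced superpositions of a few photon numbers, with a long-time yield of about half the available energy. We prove that the same Hamiltonian can produce any prescribed number $N$ of photons in a single passage, with both the probability and the energy efficiency arbitrarily close to one. The mechanism requires a diabatic coupling equal to half the energy of $N$ photons and a transition dipole that is narrower than this coupling. For a positive Huang-Rhys factor the cavity vacuum then becomes the Fock state $\ket{N}$, whereas for a negative factor the cavity is left empty. Our error bound includes quantum nuclear motion, recoil, detuning and all counter-rotating terms. On resonance it gives an infidelity linear, up to logarithms, in the ratio of vibrational to cavity frequency. With a matched light-matter coupling, the conversion time grows only polynomially with $N$. We also prove that a suitably lossy cavity releases all $N$ photons before the molecule can reabsorb them. The results are asymptotic and apply to vibrations that are slow compared with the cavity mode.
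\end{abstract}

\maketitle

\section{Introduction}

Strong coupling to a confined field changes the photodynamics of a molecule, and the nuclear motion in turn changes the state of the field. The second effect suggests using molecules as sources of quantum light, powered by the vibrational energy left after a Franck-Condon excitation. Models with two electronic states, one vibration and one cavity mode already contain this physics, and they are simple enough for one to ask how good such a source can be.

P\'erez-S\'anchez and Yuen-Zhou showed numerically that an isomerization in a cavity can generate photon pairs \cite{Perez}. Fl\'orez L\'opez, Triana and Sanz-Vicario reached higher photon numbers with an extended Holstein-quantum-Rabi (HQR) model, in which both the diabatic coupling (DC) and the transition dipole depend on the bond length \cite{Florez}. In their simulations a four-photon component dominates for a short time, but it remains in the interaction region and is drained there. At long times the mean photon number settles near half of $E_0/\omega_c$, where $E_0$ is the initial energy and $\omega_c$ the cavity frequency. They also found that a positive Huang-Rhys factor $\lambda$ gives more photons than a negative one. Related work treats photon generation by flying atoms \cite{Mercurio} and free electrons \cite{Electrons}, and multiphoton exchange with emitters that share a vibration \cite{Shared}.

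Definite photon numbers can be obtained in Rabi-type models with external control. Examples are Landau-Zener sweeps \cite{Saito,Ashhab}, adiabatic passage through a three-photon resonance \cite{MaLaw}, pulsed transfer through dressed states \cite{Bundles} and topological pumping \cite{Pump}. The closest of these to our scheme is the bias sweep of Ashhab \textit{et al.} \cite{Ashhab}. It selects $N$ photons through a hierarchy of gaps, which requires a coupling $(g/\omega_c)^2\gtrsim10N$ and a sweep that is exponentially slow in $N$.

Here we show that the time-independent Hamiltonian of Ref.~\cite{Florez}, with the same type of initial state, has a regime in which \textit{i)} one passage creates exactly $N$ photons, for any $N$, \textit{ii)} these photons carry a fraction of $E_0$ as close to one as desired, \textit{iii)} the time needed is polynomial in $N$, and \textit{iv)} the two signs of $\lambda$ give $N$ photons and no photons, respectively. The photons survive after the molecule has left the interaction region, and they can be extracted. This regime is far from the CaH parameters simulated in Ref.~\cite{Florez}, as we discuss in Sec.~\ref{sec:range}.

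We build on several known ideas. The displaced-oscillator basis \cite{Irish} and the degeneracies of the asymmetric Rabi model at integer bias \cite{Semple,Li} provide the resonant pair of states. Inversion of a driven two-level system by a coupling that changes sign was found by Vasilev and Vitanov \cite{Vasilev}, and the adiabatic version closest to ours by Rangelov, Vitanov and Shore \cite{Rangelov}. We use Heller's Gaussian packets \cite{Heller}, whose propagation through exact level crossings was analyzed in Refs.~\cite{Hagedorn,FLR}. Our contributions are the polariton branch of the HQR model that joins the vacuum to $\ket N$, and an error bound for the full quantum dynamics on this branch that is uniform in $N$.

Section~\ref{sec:theory} specifies the regime and constructs the branch. Section~\ref{sec:results} gives the photodynamics, the efficiency and the emission from a lossy cavity, and Sec.~\ref{sec:conclusions} concludes. The error estimates are proved in Appendices \ref{app:A}--\ref{app:C}.

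\section{Theory}
\label{sec:theory}

\subsection{Holstein-quantum-Rabi model at the $N$-photon resonance}

In the coordinate representation, with $\hbar=1$ and $\hat n=\hat a^\dagger\hat a$, the Hamiltonian of Ref.~\cite{Florez} is
\begin{align}
\hat H={}&\frac{\hat p^2}{2M}+V_g(q)\ket g\bra g+V_e(q)\ket e\bra e+\omega_c\hat n\nonumber\\
&+V e^{-(q-q_c)^2/2\sigma^2}\hat\sigma_x
+g\,e^{-(q-q_c)^2/2\beta^2}\hat\sigma_x(\hat a^\dagger+\hat a).
\label{eq:H}
\end{align}
The harmonic curves $V_g$ and $V_e$ may have different frequencies. They cross at $q_c$ with energy $V_c$, measured from the minimum of $V_g$. We write $\hat\sigma_x=\ket e\bra g+\ket g\bra e$ and $\hat\sigma_z=\ket e\bra e-\ket g\bra g$, and $\ket{n;x}$ denotes $n$ photons and electronic state $x$. The initial state is $\ket{0;e}$ times a Gaussian at rest at $q_0<q_c$, and $E_0=V_e(q_0)$.

We choose units and origin so that $\omega_c=1$, $q_c=0$ and $q_0=-1$. For a target photon number $N\geq1$ we write
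\begin{equation}
V_x(q)=Nu_x(q)\quad(x=g,e),\qquad M=N/\varepsilon^2 .
\end{equation}
The vibrational frequencies are then $\varepsilon\sqrt{u_x''}$, so $\varepsilon$ is the ratio of vibrational to cavity frequency up to a fixed factor. The initial Gaussian is the ground state of an oscillator of frequency $\gamma\varepsilon$, and the mean energy is $E_0+O(\varepsilon)$.

We call the parabolas $u_g,u_e$ and the number $\gamma>0$ the \emph{geometry}. It is arbitrary apart from two conditions,
\begin{equation}
s\equiv\tfrac12[u_g'(0)-u_e'(0)]\neq0,\qquad u_e(-1)-u_e(0)>1 .
\label{eq:geometry}
\end{equation}
The first says that the curves cross with different slopes. For the crossing point used in Ref.~\cite{Florez}, $s$ has the sign of $\lambda$, and we identify the two signs from now on. The second says that the kinetic energy at the crossing, $E_0-V_c$, exceeds the energy of $N$ photons.

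Let $\varepsilon\leq1/2$ and $Y=\sqrt{3\ln(1/\varepsilon)}$. We consider the couplings
\begin{equation}
V=\frac N2+\mu,\quad |\mu|\leq c\sqrt\varepsilon,\quad 0<g\leq\sqrt N,\quad
\sigma\leq\frac{c}{\max(\sqrt N,Y)},\quad \beta\leq\frac{c\,\sigma}{\sqrt N\,Y},
\label{eq:regime}
\end{equation}
where $c>0$ is a sufficiently small constant that depends only on the geometry. Thus the molecular gap $2V$ at the crossing matches $N$ photons up to a detuning $2\mu$, and the dipole acts only near the top of the DC. The strength of the resonance is set by the overlap
\begin{equation}
f=e^{-2g^2}\frac{(2g)^N}{\sqrt{N!}} .
\label{eq:f}
\end{equation}

We follow the motion for $0\leq\varepsilon t\leq T$, with $T$ fixed but arbitrary. The letter $C$ denotes constants that depend only on the geometry and on $T$. Those used to choose $c$ depend on the geometry alone. We write $A\lesssim B$ when $A\leq C(\beta f)^{-p}B$ with an absolute exponent $p$. By Eq.~\eqref{eq:regime}, each of $N$, $g$, $Y$ and $1/\sigma$ is at most $1/\beta$, and is therefore $\lesssim1$.

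\subsection{Polariton eigenstates across the diabatic crossing}
\label{sec:branch}

We first separate the far tails of the Gaussians. Fix a smooth function $0\leq j\leq1$ that equals one on $[-1,1]$ and vanishes outside $(-2,2)$, and define
\begin{equation}
G(q)=e^{-q^2/2\sigma^2}j\!\left(\frac{q}{Y\sigma}\right),\qquad
\tilde g(q)=g\,e^{-q^2/2\beta^2}j\!\left(\frac{q}{Y\beta}\right).
\end{equation}
With $\bar V=(V_e+V_g)/2$ and $D=(V_e-V_g)/2$ we have
\begin{align}
\hat H&=\hat p^2/2M+\hat h(q)+\mu G\hat\sigma_x+\hat h_{\rm tail},\\
\hat h(q)&=\hat n+\bar V+D\hat\sigma_z+\tfrac N2G\hat\sigma_x+\tilde g\,\hat\sigma_x(\hat a^\dagger+\hat a).
\end{align}
The term $\hat h_{\rm tail}$ is a combination of $\hat\sigma_x$ and $\hat\sigma_x(\hat a^\dagger+\hat a)$ with coefficients no larger than $Ne^{-Y^2/2}=N\varepsilon^{3/2}$. Both this term and the detuning are kept in the dynamics.

We call $|q|\leq3Y\sigma$ the \emph{interaction zone} and $|q|\leq3Y\beta$ the \emph{inner zone}. For small $c$, the ratio $-D/(Nsq)$ lies between $1/2$ and $2$ throughout the interaction zone.

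Where $\tilde g=0$, the eigenstates of $\hat h$ are $\ket{n;\uparrow}$ and $\ket{n;\downarrow}$, built from the upper and lower adiabatic states of the molecule. Their energies are
\begin{equation}
n+\bar V\pm\Omega,\qquad \Omega=\sqrt{(NG/2)^2+D^2}.
\label{eq:outer}
\end{equation}
In the inner zone we apply $\hat U=\exp[-\tilde g\hat\sigma_x(\hat a^\dagger-\hat a)]$, which treats the rotating and counter-rotating terms together and to all orders:
\begin{gather}
\hat U^\dagger\hat h\hat U=\bar V-\tilde g^2+\tfrac N2+\hat K+\hat B,\nonumber\\
\hat K=\hat n+\tfrac N2(\hat\sigma_x-1),\qquad
\hat B=-d\,\hat\sigma_x+D\,\hat U^\dagger\hat\sigma_z\hat U,\qquad d=\tfrac N2(1-G).
\label{eq:KB}
\end{gather}
In this zone Eq.~\eqref{eq:regime} gives
\begin{equation}
\frac{Nq^2}{8\sigma^2}\leq d\leq\frac{Nq^2}{4\sigma^2}\leq\frac94c^2,\qquad
D^2\leq32s^2c^2d,\qquad
\|\hat B\|^2\leq2d^2+2D^2\leq Cc^2d .
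\label{eq:small}
\end{equation}
The spectrum of $\hat K$ consists of integers. Its kernel is spanned by $\ket{0;+}$ and $\ket{N;-}$, where $\ket\pm=(\ket e\pm\ket g)/\sqrt2$. Let $P$ project onto this kernel, and let $\Pi$ be the spectral projector of $\hat K+\hat B$ for the disk $|z|<1/2$. For small $c$, $\Pi$ has rank two and $\Pi-P=O(\|\hat B\|)$.

Applying $\hat U\Pi P(P\Pi P)^{-1/2}$ to $\ket{0;+}$ and $\ket{N;-}$ gives a real orthonormal pair $e_1,e_2$ that spans an invariant subspace of $\hat h$. Since $P\hat K=0$, the matrix of $\hat h-\bar V+\tilde g^2-N/2$ in this basis is
\begin{equation}
m=(P\Pi P)^{-1/2}P\hat B\Pi P(P\Pi P)^{-1/2}
=\begin{pmatrix}-d&DF\\ DF&d\end{pmatrix}+O(\|\hat B\|^2),
\qquad F=e^{-2\tilde g^2}\frac{(-2\tilde g)^N}{\sqrt{N!}} .
\label{eq:m}
\end{equation}
The displayed matrix is $P\hat BP$. Write $m=m_0+m_x\tau_x+m_z\tau_z$ in terms of Pauli matrices. Equations \eqref{eq:small} and \eqref{eq:m} imply, for the exact matrix,
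\begin{equation}
m(0)=0,\qquad |m_x'(0)|=N|s|f,\qquad m_z\leq-\frac d2\leq-\frac{Nq^2}{16\sigma^2}.
\label{eq:mprops}
\end{equation}
Hence the vector $\mathbf b=(m_x,m_z)/q$ is smooth and never vanishes, not even at $q=0$. We write $\mathbf b=|\mathbf b|(\sin\theta,\cos\theta)$ with $\theta(q)$ smooth. The vectors
\begin{equation}
\chi=\cos\tfrac\theta2\,e_1+\sin\tfrac\theta2\,e_2,\qquad
\bar\chi=-\sin\tfrac\theta2\,e_1+\cos\tfrac\theta2\,e_2
\label{eq:chi}
\end{equation}
are then exact, smooth eigenstates of $\hat h$. Their eigenvalues under $m$ are $m_0+q|\mathbf b|$ and $m_0-q|\mathbf b|$. The two levels cross exactly at $q=0$, and $\chi$ is the lower one for $q<0$ and the upper one for $q>0$.

We can identify these levels on the edges $2Y\beta\leq|q|\leq3Y\beta$ of the inner zone, where $\tilde g=0$. There the pair consists of $\ket{0;\uparrow}$ and $\ket{N;\downarrow}$, with eigenvalues $\Omega-N/2$ and $N/2-\Omega$ under $m$. By Eq.~\eqref{eq:small},
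\begin{equation}
\Omega^2-N^2/4=D^2-d(N-d)<0 ,
\end{equation}
so $\ket{0;\uparrow}$ is the lower level on \emph{both} edges. It follows that, up to signs, $\chi=\ket{0;\uparrow}$ on the left edge and $\chi=\ket{N;\downarrow}$ on the right edge. We continue $\chi$ outward by these formulas up to $|q|=2Y\sigma$, and as a constant vector beyond. For $\lambda>0$, the state $\ket e$ is the upper one to the left of the crossing and the lower one to the right. The branch is therefore
\begin{equation}
\ket{0;e}\ \longrightarrow\ \ket{0;\uparrow}\ \longrightarrow\ \ket{N;\downarrow}\ \longrightarrow\ \ket{N;e}.
\end{equation}

For $\lambda<0$ the incoming state $\ket{0;e}$ connects instead to $\ket{0;\downarrow}$, the ground state of $\hat h$. In the inner zone this state derives from the simple eigenvalue $-N$ of $\hat K$, and it is the only level in the disk $|z+N|<1/2$. In this case we let $\chi$ denote the ground state for $|q|\leq2Y\sigma$, again continued as a constant.

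For either sign we have a smooth real unit vector with $\hat h\chi=W(q)\chi$ and
\begin{equation}
(\chi,W)=\begin{cases}
(\ket{0;e},\ V_e), & q\leq-2Y\sigma,\\
(\pm\ket{N;e},\ V_e+N), & q\geq2Y\sigma,\ \lambda>0,\\
(\pm\ket{0;g},\ V_g), & q\geq2Y\sigma,\ \lambda<0.
\end{cases}
\label{eq:ends}
\end{equation}
Equations \eqref{eq:outer} and \eqref{eq:KB} also show that, in the interaction zone,
\begin{equation}
V_c-2N\leq W\leq V_c+N(1+Cc).
\label{eq:Wbound}
\end{equation}

\subsection{Nuclear wave packet on the polariton branch}

We include the diagonal part of the detuning by setting $W_\mu=W+\mu G\langle\hat\sigma_x\rangle_\chi$ and $w=W_\mu/N$. Dots denote derivatives with respect to $\tau=\varepsilon t$. Let the trajectory $q_\tau$ and the complex width $Q$ solve
\begin{equation}
\ddot q_\tau=-w'(q_\tau),\qquad \ddot Q=-w''(q_\tau)Q,
\label{eq:classical}
\end{equation}
where the trajectory starts at rest at $-1$, and $Q(0)=\gamma^{-1/2}$, $\dot Q(0)=i\gamma^{1/2}$. By Eqs.~\eqref{eq:geometry} and \eqref{eq:Wbound}, for small $c$ the trajectory is periodic and traverses the interaction zone twice per period. Its speed there lies between two positive constants. The first traversal ends within half a vibrational period of $V_e$.

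With $x=q-q_\tau$, $\nu=\varepsilon/N$ and $S=\int_0^\tau(\dot q^2/2-w)\,d\tau'$, the Gaussian packet \cite{Heller} is
\begin{equation}
\phi_t(q)=(\pi\nu)^{-1/4}Q^{-1/2}
\exp\left\{\frac i\nu\left[S+\dot q_\tau x+\frac{\dot Q}{2Q}x^2\right]\right\}.
\label{eq:phi}
\end{equation}
It is normalized and solves $i\partial_t\phi=(\hat p^2/2M+W_2)\phi$ exactly, where $W_2$ is the second-order Taylor polynomial of $W_\mu$ at $q_\tau$. The Franck-Condon initial state is $\Psi(0)=\phi_0\ket{0;e}$.

\section{Results}
\label{sec:results}

\subsection{Polariton photodynamics at the resonance}

Our main result is the following statement, proved in Appendices \ref{app:A} and \ref{app:B}.

\emph{There is an absolute exponent $p$ with this property. For every geometry obeying Eq.~\eqref{eq:geometry} and every $T$, there are constants $c,C>0$ such that, for all $N\geq1$, all $\varepsilon\leq1/2$ and all couplings obeying Eq.~\eqref{eq:regime}, the exact state $\Psi(t)=e^{-i\hat Ht}\Psi(0)$ satisfies}
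\begin{equation}
\|\Psi(t)-\phi_t\chi\|\leq\delta\equiv\frac{C}{(\beta f)^{p}}
\left(\sqrt\varepsilon+\frac{|\mu|}{\sqrt\varepsilon}\right),\qquad 0\leq\varepsilon t\leq T.
\label{eq:main}
\end{equation}
\emph{Whenever the packet has passed the interaction zone, $q_\tau\geq3Y\sigma$, the populations summed over all vibrational states obey}
\begin{equation}
P_{\ket{N;e}}(t)\geq1-\delta^2\quad(\lambda>0),\qquad
P_{\ket{0;g}}(t)\geq1-\delta^2\quad(\lambda<0).
\label{eq:populations}
\end{equation}

For $\lambda>0$ the cavity is thus in the Fock state $\ket N$ with fidelity at least $1-\delta^2$. These are real photons, because the dipole is negligible at the position of the packet. Their energy comes from the nuclei, which climb from $V_e$ to $V_e+N\omega_c$ while the electronic state returns to $\ket e$. The preference for positive $\lambda$ observed in Ref.~\cite{Florez} becomes a selection rule in this regime.

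To see that $\delta$ can be made small, take $\mu=0$, $\sigma=c/(\sqrt NY)$ and $\beta=c^2/(NY^2)$. For any fixed $N$ and any $0<g\leq\sqrt N$, the infidelity is then $O(\varepsilon\ln^{2p}(1/\varepsilon))$. The overlap $f$ is largest at the matched coupling $g=\sqrt N/2$. There Stirling's inequality gives $f^2=e^{-N}N^N/N!\geq1/(e\sqrt N)$, and so
\begin{equation}
1-P_{\ket{N;e}}\leq C\,\varepsilon\left[N^{5/4}\ln(1/\varepsilon)\right]^{2p}.
\label{eq:poly}
\end{equation}
The conversion takes $O(1/\varepsilon)$ optical periods. At any prescribed fidelity this number is polynomial in $N$, in contrast with the exponential time of the bias sweep \cite{Ashhab}. The reason is that the dipole is on during only one multiphoton resonance, so the lower resonances need not be suppressed by small overlaps.

The resonance need not be exact. A detuning adds a term proportional to $\mu^2/\varepsilon$ to the bound on the infidelity. The result also holds if the dipole self-energy $g^2e^{-q^2/\beta^2}$ is added to Eq.~\eqref{eq:H}. Apart from a tail smaller than $N\varepsilon^{3/2}$, this scalar cancels $-\tilde g^2$ in Eq.~\eqref{eq:KB}. It leaves $\chi$ unchanged and preserves Eq.~\eqref{eq:Wbound}.

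\subsection{Efficiency of the vibronic energy conversion}

The fraction of the initial energy carried by the photons is $N\omega_c/E_0$. By Eq.~\eqref{eq:geometry}, every value
\begin{equation}
\frac{N\omega_c}{E_0}<1-\frac{V_c}{E_0}
\label{eq:efficiency}
\end{equation}
is allowed. Essentially all the kinetic energy at the crossing can therefore be converted. For an explicit family, take
\begin{equation}
u_g=\alpha(q+\ell)^2,\qquad u_e=\alpha(q-\ell)^2,\qquad \ell>0,\quad\alpha(1+2\ell)>1 .
\label{eq:family}
\end{equation}
Both conditions in Eq.~\eqref{eq:geometry} hold, with $s=2\alpha\ell>0$. For $\alpha=1$ the efficiency is $(1+\ell)^{-2}$. Choosing first $\ell$ and then $\varepsilon$ small brings both the efficiency and the Fock-state fidelity as close to one as desired, for every $N$. Unit efficiency is the limit set by energy conservation.

In a lossless cavity the packet eventually returns along the same branch and reabsorbs the photons. By Eqs.~\eqref{eq:ends} and \eqref{eq:main}, the photon number alternates between $0$ and $N$ for any fixed number of cycles. Even its time average can exceed the value $E_0/2\omega_c$ found in Ref.~\cite{Florez}. For the family \eqref{eq:family} and $Y\sigma\to0$, the times spent per cycle with $0$ and with $N$ photons are
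\begin{equation}
t_0=\frac{T_e}{\pi}\arccos\frac{\ell}{1+\ell},\qquad
t_N=T_e-\frac{T_e}{\pi}\arccos\frac{\ell}{\sqrt{(1+\ell)^2-1/\alpha}},
\end{equation}
where $T_e$ is the period of $V_e$. We always have $t_0<T_e/2$. As $\alpha$ decreases to $1/(1+2\ell)$, $t_N$ tends to $T_e$ and the efficiency tends to $1-\ell^2/(1+\ell)^2$. The cycle average of $\omega_c\langle\hat n\rangle/E_0$ can thus exceed any number below $2/3$.

\subsection{Photon extraction from a lossy cavity}

Photon leakage makes the conversion permanent. We add to the dynamics a Lindblad operator $\sqrt\kappa\,\hat a$, active at all times, and count the emitted photons. Let $\lambda>0$. We prove in Appendix~\ref{app:C} that, by the time the trajectory first reaches its right turning point, exactly $N$ photons have been emitted and the cavity is empty with probability
\begin{equation}
P_{\rm out}\geq1-C\delta-C\frac{\kappa NY\sigma}{\varepsilon}-Ne^{-\kappa/(C\varepsilon)} .
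\label{eq:loss}
\end{equation}
The term linear in $\kappa$ bounds the effect of loss during the passage. The last term accounts for photons that have not yet escaped. The useful emission occurs while the molecule is decoupled from the field, where the bare operator $\hat a$ describes the loss correctly.

Given a small tolerance $\eta$, take $\kappa=C\varepsilon\ln(N/\eta)$, and take the largest widths that satisfy Eq.~\eqref{eq:regime} together with $Y\sigma\leq\eta/[N\ln(N/\eta)]$. Then set $\mu=0$ and choose $\varepsilon$ so that $\delta\leq\eta$. This gives $P_{\rm out}\geq1-C\eta$. At the matched coupling, $1/\varepsilon$ is polynomial in $N$ and $1/\eta$. One Franck-Condon excitation then yields a burst of exactly $N$ photons, with the efficiency of Eq.~\eqref{eq:efficiency} and with no switching of any parameter.

\subsection{Range of validity and comparison with CaH}
\label{sec:range}

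The harmonic curves fitted to CaH in Ref.~\cite{Florez} have $E_0\approx3.1$~eV and $V_c\approx0.5$~eV. They form an admissible geometry, for which Eq.~\eqref{eq:efficiency} allows efficiencies up to about $0.84$. The mass and couplings used there do not meet our hypotheses, however. The frequency ratio is about $0.17$, and the dipole ($\beta=0.95$~bohr) is wider than the DC ($\sigma=0.21$~bohr). We therefore make no prediction for CaH itself.

Our regime needs a much slower vibration, and polynomial scaling is obtained with $g=\omega_c\sqrt N/2$, which is ultrastrong or deep-strong coupling. We have not evaluated $C$ and $p$, so the bounds establish limits and scaling laws but do not give a numerical fidelity for a particular system. As in the HQR model of Ref.~\cite{Florez}, permanent dipoles and molecular dephasing are absent.

\section{Conclusions}
\label{sec:conclusions}

The spread in photon number and the partial yield found in simulations of the extended HQR model are not limits of that model. When the avoided-crossing gap equals $N\omega_c$ and the dipole is confined to the top of the DC, a single smooth polariton branch joins $\ket{0;e}$ to $\ket{N;e}$. The DC fixes the photon number. The rotating and counter-rotating terms together supply the $N$-photon matrix element, and the sign of the Huang-Rhys factor decides whether the packet enters the branch.

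We have proved that a slow quantum wave packet follows this branch, at a cost polynomial in $N$ for the matched coupling, and that almost all of its energy can leave the cavity as exactly $N$ photons. It remains to find how large the vibrational frequency can be in practice, and how permanent dipoles shift the resonance.

\section*{Data Availability Statement}
This work is analytical, and no simulations were performed.

\appendix

\section{Polynomial bounds for the polariton branch}
\label{app:A}

Call a smooth function on the interaction zone, or on part of it, \emph{tame} if it and each of its derivatives are $\lesssim1$. The constants may depend on the order of the derivative, and only finitely many orders are used. For vectors $\psi$ we use the norm $\|(\hat n+1)\psi\|$. The functions $G$, $\tilde g$, $D$ and $\bar V$ are tame. We show that $\chi$ and $W$ are tame, and that there are tame vectors $\zeta_1,\zeta_2$, vanishing for $|q|\geq2Y\sigma$, with
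\begin{equation}
(\hat h-W)\zeta_i=q\,y_i,\qquad y_1=\chi',\qquad
y_2=G\,(\hat\sigma_x-\langle\hat\sigma_x\rangle_\chi)\chi .
\label{eq:zeta}
\end{equation}
Both $y_i$ are orthogonal to $\chi$, because $\chi$ is real and normalized. The factor $q$ compensates for the closing of the gap. We treat $\lambda>0$ first.

\emph{Inner zone.} Let $\hat h_s=\hat U(\hat K+\hat B)\hat U^\dagger=\hat h-\bar V+\tilde g^2-N/2$. We have
\[
g\|(\hat a^\dagger+\hat a)\psi\|\leq2g\|(\hat n+1)^{1/2}\psi\|
\leq\tfrac12\|(\hat n+1)\psi\|+2g^2\|\psi\| .
\]
The other terms of $\hat h_s-\hat n$ have norm at most $CN$. Therefore
\begin{equation}
\|(\hat n+1)\psi\|\leq2\|\hat h_s\psi\|+CN\|\psi\| .
\label{eq:graph}
\end{equation}
In particular $\|(\hat n+1)\chi\|\leq CN$, a bound that is evident outside the inner zone as well.

On the circle $|z|=1/2$ the resolvent $R_z=(\hat h_s-z)^{-1}$ has norm at most $4$, so $\|(\hat n+1)R_z\|\leq CN$. Every derivative of $\hat h_s$ is a combination of $1$, $\hat\sigma_x$, $\hat\sigma_z$ and $\hat\sigma_x(\hat a^\dagger+\hat a)$ with tame coefficients. Repeated use of $R_z'=-R_z\hat h_s'R_z$ shows that $(\hat n+1)R_z$ is tame. The same follows for $(\hat n+1)\Pi_s$ and $\hat h_s\Pi_s$, where
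\[
\Pi_s=\hat U\Pi\hat U^\dagger=-\frac1{2\pi i}\oint R_z\,dz .
\]
The displaced number states $\hat U\ket{0;+}$ and $\hat U\ket{N;-}$ are tame, since each derivative adds at most one ladder operator. The vectors $e_1,e_2$ are their images under $\Pi_s$, orthonormalized with a Gram matrix close to the identity. Hence $e_1$, $e_2$ and $m$ are tame, and so is
\[
\mathbf b(q)=\int_0^1(m_x',m_z')(vq)\,dv .
\]

We next bound $|\mathbf b|$ from below. By Eq.~\eqref{eq:mprops} and $|b_x'|\lesssim1$, there is a $q_1>0$ with $1/q_1\lesssim1$ such that $|b_x|\geq N|s|f/2$ for $|q|\leq q_1$. For $|q|\geq q_1$ the same equation gives $|b_z|\geq Nq_1/(16\sigma^2)$. Thus $1/|\mathbf b|\lesssim1$. It follows that $1/|\mathbf b|$, $\theta'$, $\chi$, $\bar\chi$ and $W$ are tame.

Since $(\hat h-W)\bar\chi=-2q|\mathbf b|\bar\chi$, Eq.~\eqref{eq:zeta} is solved by
\begin{equation}
\zeta_i=-\frac{\langle\bar\chi|y_i\rangle}{2|\mathbf b|}\,\bar\chi
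+\frac{q}{2\pi i}\oint\frac{R_z\,y_i}{z-z_0}\,dz ,\qquad z_0=m_0+q|\mathbf b| .
\label{eq:zetasol}
\end{equation}
Indeed, the residue theorem identifies the second term with $q(\hat h-W)^{-1}(1-\Pi_s)y_i$. Both terms are tame, because $|z_0|\leq\|\hat B\|\leq1/4$.

For $\lambda<0$ we use the circle $|z+N|=1/2$. Then $\Pi_s$ has rank one, $\chi$ is the normalized vector $\Pi_s\hat U\ket{0;-}$, and $z_0$ is its eigenvalue under $\hat h_s$. The first term of Eq.~\eqref{eq:zetasol} is absent, and the remaining estimates are unchanged.

\emph{Outer zone.} For $2Y\beta\leq|q|\leq3Y\sigma$ we have $\Omega\geq|D|\geq N|s|Y\beta$. The molecular adiabatic states are therefore tame, and so are $\chi$ and $W$. Each $y_i$ is a multiple of the other adiabatic state with the same photon number as $\chi$. We take $\zeta_i=\mp qy_i/(2\Omega)$, with the upper sign when $\chi$ contains $\ket\uparrow$. This vanishes for $|q|\geq2Y\sigma$.

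On the overlap of the two zones $W$ is a simple eigenvalue. Both definitions give the unique solution of Eq.~\eqref{eq:zeta} orthogonal to $\chi$, so they agree.

\section{Error bound for the polariton wave packet}
\label{app:B}

\emph{Width of the packet.} During a passage through the interaction zone, $\dot q_\tau$ and $\dot q_\tau\int d\tau/\dot q_\tau^2$ are solutions of the equation for $Q$ with unit Wronskian. They are bounded by $C$, and their derivatives are $\lesssim1$. At the two ends of the zone, where $w$ is harmonic, their derivatives are bounded by $C$. A complete passage therefore multiplies $|Q|+|\dot Q|$ by at most a constant, as does the harmonic motion between passages. The number of passages is at most $C$, so $|Q|+|\dot Q|\lesssim1$ for $\tau\leq T$.

The conserved quantity ${\rm Im}(Q^*\dot Q)=1$ gives $1/|Q|\leq|\dot Q|$. Since $|\phi_t|^2$ is a Gaussian of variance $\nu|Q|^2/2$,
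\begin{equation}
|\dot Q/Q|\lesssim1,\qquad \|x^k\phi_t\|\lesssim\varepsilon^{k/2}\quad(k=1,2,3).
\label{eq:moments}
\end{equation}

\emph{Trial state.} Put $r=\sqrt{q^2+\varepsilon}$ and $\varrho=\varepsilon+|\mu|$, so that $\varepsilon\leq\varrho\leq2\sqrt\varepsilon$. We use the trial state $\phi_tX$ with
\begin{equation}
X=\chi+\xi,\qquad \xi=\frac{q}{r^2}\left(i\varepsilon\dot q_\tau\zeta_1-\mu\zeta_2\right).
\end{equation}
The vector $\xi$ is the first adiabatic correction, regularized at the crossing. By Appendix~\ref{app:A},
\begin{equation}
\|(\hat n+1)\partial_q^k\xi\|\lesssim\varrho/r^{k+1}\quad(k=0,1,2),\qquad
\|(\hat n+1)X\|\lesssim1 .
\label{eq:xi}
\end{equation}
The Hamiltonian is self-adjoint on the domain of the uncoupled oscillators, because the couplings are infinitesimally bounded relative to them. The trial state lies in this domain.

Equation \eqref{eq:phi} gives $(\hat H-i\partial_t)(\phi_tX)=\phi_t\mathcal R$, with
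\begin{align}
\mathcal R={}&(\hat h+\mu G\hat\sigma_x-W_\mu)X-i\varepsilon\dot q_\tau X'\nonumber\\
&-i\varepsilon x\frac{\dot Q}{Q}X'-\frac{X''}{2M}-i\partial_tX+(W_\mu-W_2)X+\hat h_{\rm tail}X .
\label{eq:R}
\end{align}
In the first line, $\chi$ contributes $\mu y_2-i\varepsilon\dot q_\tau y_1$. By Eq.~\eqref{eq:zeta}, $(\hat h-W)\xi$ is $-q^2/r^2$ times this vector. The first line therefore equals
\begin{equation}
\frac{\varepsilon}{r^2}\left(\mu y_2-i\varepsilon\dot q_\tau y_1\right)
-i\varepsilon\dot q_\tau\xi'
+\mu G(\hat\sigma_x-\langle\hat\sigma_x\rangle_\chi)\xi .
\end{equation}
Its norm is $\lesssim\varepsilon\varrho/r^2+|\mu|\varrho/r\lesssim\sqrt\varepsilon\,\varrho/r$.

For the second line we use $r\geq\sqrt\varepsilon$, Eq.~\eqref{eq:xi}, and the bound $|W_\mu'''|\lesssim1$, which holds on the whole real line. Its five terms are, in order,
\begin{equation}
\lesssim\varrho|x|,\qquad \lesssim\sqrt\varepsilon\,\varrho,\qquad
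\lesssim\varepsilon^{3/2},\qquad \lesssim|x|^3,\qquad \lesssim\varepsilon^{3/2}.
\end{equation}
The triangle inequality gives $\sqrt{q_\tau^2+\varepsilon}\leq r+|x|\leq r(1+|x|/\sqrt\varepsilon)$. Together with Eq.~\eqref{eq:moments}, these estimates yield
\begin{equation}
\|\phi_t\mathcal R\|\lesssim\sqrt\varepsilon\,\varrho\left[1+(q_\tau^2+\varepsilon)^{-1/2}\right].
\end{equation}

The trajectory passes $q=0$ at most $C$ times, and its speed is bounded below in a fixed neighborhood of that point. With $dt=d\tau/\varepsilon$ we obtain
\begin{equation}
\int_0^{T/\varepsilon}\|\phi_t\mathcal R\|\,dt
\lesssim\frac{\varrho}{\sqrt\varepsilon}\ln\frac1\varepsilon
\lesssim\frac{\varrho}{\sqrt\varepsilon},
\label{eq:integral}
\end{equation}
where the last step uses $\ln(1/\varepsilon)=Y^2/3\lesssim1$.

\emph{Comparison with the exact state.} Duhamel's formula and unitarity give
\begin{equation}
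\|\Psi(t)-\phi_tX\|\leq\|\Psi(0)-\phi_0X\|+\int_0^t\|\phi_{t'}\mathcal R\|\,dt' .
\end{equation}
By Eq.~\eqref{eq:xi}, replacing $X$ by $\chi$ changes the state by $\lesssim\varrho/\sqrt\varepsilon$.

When $|q_\tau|\geq3Y\sigma$, the vector $\chi(q)$ differs from $\chi(q_\tau)$ only where $|x|\geq Y\sigma$. Hence
\begin{equation}
\|\phi_t[\chi-\chi(q_\tau)]\|\leq\frac{2\|x\phi_t\|}{Y\sigma}\lesssim\sqrt\varepsilon .
\label{eq:freeze}
\end{equation}
At $t=0$ this controls the initial error, and Eq.~\eqref{eq:main} follows. For $q_\tau\geq3Y\sigma$ it gives $\|\Psi(t)-\phi_t\chi(q_\tau)\|\leq\delta$, after enlarging $C$ and $p$. The part of $\Psi(t)$ orthogonal to the constant vector $\chi(q_\tau)$ then has squared norm at most $\delta^2$. With Eq.~\eqref{eq:ends}, this proves Eq.~\eqref{eq:populations}.

\section{Error bound in the presence of photon loss}
\label{app:C}

Attach a counter that advances by one at each jump $\sqrt\kappa\,\hat a$. The resulting evolution, with generator $\mathcal L$, is a contraction in trace norm. By Duhamel's formula, the error of a trial density operator $\rho$ is at most $\int\|\partial_t\rho-\mathcal L\rho\|_1dt$ plus the sizes of any discontinuities of $\rho$.

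Let $t_1$, $t_2$ and $t_3$ be the first times at which the trajectory reaches $-3Y\sigma$, $+3Y\sigma$ and its right turning point. We take $T\geq\varepsilon t_3$. The bounds on the speed give $t_2-t_1\leq CY\sigma/\varepsilon$ and $t_3-t_2\geq1/(C\varepsilon)$. We may assume $\delta\leq1$, since otherwise Eq.~\eqref{eq:loss} is trivial.

For $t<t_1$ we use the pure state $\phi_t\ket{0;e}$ with the counter at zero. The dissipator vanishes on it. Since $W_2=V_e$ at these times, the only residual comes from the couplings. Their coefficients are $\lesssim\varepsilon^{3/2}$ for $|q|\geq2Y\sigma$. Elsewhere $|x|\geq Y\sigma$, so they are $\lesssim|x|^3$. By Eq.~\eqref{eq:moments}, the accumulated error is $\lesssim\sqrt\varepsilon$.

For $t_1<t<t_2$ we use $\psi=\phi_tX$, still with the counter at zero. The Hamiltonian residual is bounded by Eq.~\eqref{eq:integral}. The dissipator has trace norm at most $2\kappa\|\hat n\psi\|\|\psi\|$. This is at most $C\kappa N$, by Eqs.~\eqref{eq:graph} and \eqref{eq:xi} and $\delta\leq1$. It contributes at most $C\kappa NY\sigma/\varepsilon$.

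For $t_2<t<t_3$ we use the mixture of the states $\phi_t\ket{n;e}$, $0\leq n\leq N$, with the counter at $N-n$ and weights
\begin{equation}
\binom Nn e^{-n\kappa(t-t_2)}\left[1-e^{-\kappa(t-t_2)}\right]^{N-n}.
\end{equation}
These weights solve the dissipative part exactly. Now $W_2=V_e+N$, and a constant energy does not affect a mixture of number states. The Hamiltonian residual is therefore bounded as in the first interval.

The discontinuities at $t_1$ and $t_2$ are at most $C\delta$, by Eqs.~\eqref{eq:xi} and \eqref{eq:freeze}. At $t_3$ the weight of $n=0$ is at least $1-Ne^{-\kappa(t_3-t_2)}$. Adding the errors gives Eq.~\eqref{eq:loss}.

\end{document}
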